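\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Generic holes and rigidity]{Generic holes and rigidity\\ for planar self-similar continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K\subset\C$ be the attractor of $n\ge2$ orientation-preserving
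similarities, with arbitrary overlaps. We prove that, for an open dense
set of systems, $K$ is disconnected or has infinitely many holes. For a
generic system, if $K$ is connected, then its holes accumulate at every
point of its boundary. Hence no open set of systems has simply connected
attractors, however large the overlaps. The same holds in every
one-parameter family $z\mapsto\lambda z+t_i$ with fixed distinct digits,
including the Barnsley--Harrington pair with $|\lambda|$ arbitrarily
close to $1$. For evenly spaced collinear digits we also determine all
smooth arcs of simply connected parameters: they are the radial segments
on which the attractor is a convex polygon or an interval. In an explicit
range, which includes attractors of positive area, almost every connected
attractor has infinitely many holes. The proofs construct spiral points
on the boundary of $K$ from its convex hull and follow them until they
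first collide with another piece.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $n\ge2$, and let $K\subset\C$ be the attractor~\cite{Hutchinson} of
the similarities
\begin{equation}\label{eq:ifs}
 S_i(z)=\alpha_iz+t_i\qquad(1\le i\le n,\ 0<|\alpha_i|<1).
\end{equation}
These systems form the space $\mathcal S_n=(\D^*\times\C)^n$, where
$\D^*$ is the punctured unit disk. A \emph{homogeneous family} is obtained
by fixing distinct digits $t_1,\ldots,t_n$ and letting a common
multiplier $\alpha_1=\cdots=\alpha_n=\lambda$ range over $\D^*$. We never
assume a separation condition.

A \emph{hole} of $K$ is a bounded component of $\C\setminus K$. We call
$K$ \emph{simply connected} if it is connected and has no holes.
Self-similar dendrites, disk-like tiles, and convex polygons are
examples. If $K$ has empty interior, then any simple closed curve in $K$
encloses a hole. By forcing such a curve, Espigul\'e~\cite{EspDendrites}
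proved that a connected attractor of at least seven evenly spaced maps
with a common non-real multiplier has interior points or has a hole.
Once $K$ has interior points, closed curves are no longer an obstruction.
One might then expect that sufficiently heavy overlaps fill every gap,
and continue to do so when the maps are perturbed. We show that this
never happens.

\begin{theorem}[Generic holes]\label{thm:main}
Let $n\ge2$, and let $\mathcal F$ be $\mathcal S_n$ or any homogeneous
family.
\begin{enumerate}
\item On an open dense subset of $\mathcal F$, the attractor is
disconnected or has infinitely many holes.
\item On a dense $G_\delta$ subset of $\mathcal F$, the attractor $K$ is
disconnected or every neighborhood of every point of $\partial K$
contains a hole.
\end{enumerate}
In particular, the systems with simply connected attractor are nowhere
dense in $\mathcal F$.
\end{theorem}

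The most studied homogeneous families have evenly spaced collinear
digits. In the notation of~\cite{EspDendrites}, with $c=1/\lambda$ and
$A_n=\{-n+1,-n+3,\ldots,n-1\}$, their attractors and connectedness loci
are
\[
 E(c,n)=\Bigl\{\sum_{j\ge0}d_jc^{-j}:d_j\in A_n\Bigr\},\qquad
 \M_n=\{c:|c|>1,\ E(c,n)\text{ is connected}\}.
\]
The locus $\M_n$ contains the annulus $1<|c|<\sqrt n$, and its interior
is dense in $\M_n\setminus\R$~\cite{CKW,EspRegular,Kewarth}. By
Theorem~\ref{thm:main}, every non-real point of $\M_n$ therefore lies in
the closure of an open set on which $E(c,n)$ is connected and has
infinitely many holes. For $n=2$ this includes the annulus
$1<|c|<2^{1/4}$, where the attractor has interior points at every
non-real parameter~\cite{HareSidorov}.

There is one evident source of continuous families without holes. If
$c^q$ is real and $|c|^q\le n$, then $E(c^q,n)$ is an interval, and
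\begin{equation}\label{eq:polygon}
 E(c,n)=\sum_{j=0}^{q-1}c^{-j}E(c^q,n)
\end{equation}
is a convex polygon or an interval. The next theorem shows that there
are no other smooth families. By a \emph{graph} we mean a rotated copy
of the graph of a continuous real function on a nondegenerate compact
interval. Every regular $C^1$ arc is locally a graph.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Fix a homogeneous family, and let $\Gamma\subset\{|c|>1\}$ be a graph.
If the attractor with multiplier $1/c$ is simply connected for every
$c\in\Gamma$, then $\Gamma$ is a radial segment whose argument lies in
$\pi\Q$. For the family $E(c,n)$ there is moreover a $q\ge1$ with
$c^q\in[-n,n]$ on $\Gamma$, so all these attractors are convex.
\end{theorem}

Where the relevant power series have only simple zeros, the method is
quantitative and gives a statement about Lebesgue measure.

\begin{theorem}[Almost every parameter]\label{thm:measure}
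Fix a homogeneous family. Let $T$ be the set of $\lambda\in\D^*$ at which
no nonzero power series with coefficients in $\{t_i-t_j:1\le i,j\le n\}$
has a multiple zero. For almost every $\lambda\in T$, the attractor is
disconnected or has infinitely many holes. In particular, $E(c,n)$ has
infinitely many holes for almost every $c\in\M_n$ with
\begin{equation}\label{eq:range}
 |c|^8>(5/4)^4\bigl(1+4(n-1)^2\bigr).
\end{equation}
\end{theorem}

For $n=2$, condition \eqref{eq:range} reads
$|\lambda|<2\cdot5^{-5/8}=0.731\ldots$. This passes the threshold
$2^{-1/2}$, and between the two radii almost every attractor has positive
area~\cite{SolomyakXu}. For large $n$, the condition omits only a
proportion $O(n^{-1/2})$ of the area of $\M_n$.

The proof has two parts. First, for a dense set of systems, the points of
$K$ on the boundary of its convex hull have unique addresses. If at each
level we choose the piece that is extreme in a slowly turning direction,
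we reach a boundary point at which the complement of $K$ is a spiral.
Such points are dense in $\partial K$, and the spiral around their own
piece survives perturbation. Second, we move the parameter until one of
these points is first hit by another piece. Because the hit is the first
one, the arriving piece cannot wind much around the point. A spiraling
piece and a non-spiraling piece together cut the center of the spiral off
from infinity. Just before the hit, some points near that center are not
covered by any piece, so they lie in a hole. The amount of overlap
elsewhere plays no role.

\subsection*{Relation to other work}
The binary family was introduced by Barnsley and
Harrington~\cite{BarnsleyHarrington} and studied
in~\cite{Bandt,Bousch,Solomyak,SolomyakXu}. Calegari, Koch, and
Walker~\cite{CKW} singled out the set of binary parameters with simply
connected attractor, described it as much less substantial than $\M_2$,
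and determined when the attractor is convex. We know of no earlier proof
that this set has empty interior. Other results on the topology of
individual attractors treat collinear tiles~\cite{ALT,LeungLau},
dendrites~\cite{EspDendrites}, and the filled attractor at boundary
points of $\M_2$~\cite{CWLaminations}.

Several ingredients have precedents. Convex hulls of attractors are
described through extreme addresses
in~\cite{Bousch,CWExtreme,StrichartzWang}. The principle that arcs meeting
without crossing must spiral at the same rate underlies the parameter
matching theorem of Drozdov, Samuel, and Tetenov~\cite{DST}. Our locks are
open topological certificates in the manner of the traps of~\cite{CKW};
a trap certifies an intersection, whereas a lock certifies a hole.
Nearest points and porosity in the parameter plane are used by
Kewarth~\cite{Kewarth} to study $\partial\M_n$. The bound
\eqref{eq:range} is the Jensen estimate
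of~\cite{BBBP,Kewarth,SolomyakXu}. The new steps are the construction of
persistent spiral points and the analysis of their first collisions.

\section{Addresses and exposed points}\label{sec:addresses}

An \emph{address} is a sequence $a=a_0a_1\ldots$ of letters from
$\{1,\ldots,n\}$. Write $a|k$ for its first $k$ letters and $\sigma$ for
the shift. For a finite word $w$, let $S_w$ be the corresponding
composition, $\alpha_w$ its multiplier, and $K_w=S_w(K)$ the corresponding
\emph{piece}. The point with address $a$ is
\[
 \pi(a)=\sum_{k\ge0}\alpha_{a|k}\,t_{a_k}.
\]
It depends continuously on the address and the system. We call $a$
\emph{unique} if $\pi(a)$ has no other address. Put $\Delta=\diam K$. If
$K$ is connected, then it is locally connected and path
connected~\cite{Hata}.

\subsection{Pencils}
Fix distinct digits $t_i$ and numbers $\mu_i$ with $0<|\mu_i|\le1$. The
systems with $\alpha_i=\lambda\mu_i$, $\lambda\in\D^*$, form a
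\emph{pencil}. Homogeneous families are pencils, and every system with
distinct digits belongs to a pencil. In a pencil we write $a(\lambda)$ for
$\pi(a)$; this is a power series in $\lambda$.

Let $\G$ be the set of power series whose coefficients have modulus at
most $2\max|t_i|$ and whose constant term has modulus at least
$\min_{i\ne j}|t_i-t_j|$. It does not depend on the $\mu_i$. If $a\ne b$
have longest common prefix $w$, then
\begin{equation}\label{eq:difference}
 a(\lambda)-b(\lambda)=\alpha_w\,g(\lambda),\qquad g\in\G.
\end{equation}
We call $g$ the \emph{reduced difference} of $a$ and $b$. The following
facts are standard.

\begin{lemma}[Factorization and counting]\label{lem:factor}
Fix the digits and $r_0<1$. There are $p\ge1$ and $C$ such that every
$g\in\G$ can be written on $|\lambda|\le r_0$ as
\begin{equation}\label{eq:factor}
 g(\lambda)=e^{u(\lambda)}\prod_{j=1}^{p'}(\lambda-\zeta_j),
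 \qquad 0\le p'\le p,\quad |u|,|u'|\le C,
\end{equation}
with $u$ holomorphic. If the members of a subfamily of $\G$ have
$O(e^{\varepsilon k})$ distinct truncations of degree less than $k$, then
their zeros in $|\lambda|\le r_0$ form a set of Hausdorff dimension at most
$p\varepsilon/\log(1/r_0)$.
\end{lemma}

\begin{proof}
The set $\G$ is compact for locally uniform convergence on $\D$ and does
not contain $0$. Given $g^*\in\G$, choose $r_1\in(r_0,1)$ so that $g^*$
has no zero of modulus $r_1$. For $g$ near $g^*$, the monic polynomial
formed from the zeros of $g$ in $|\lambda|<r_1$ has constant degree and
varies continuously. The zero-free quotient also varies continuously.
This gives \eqref{eq:factor} near $g^*$, and compactness gives uniform
constants.

Truncations belong to $\G$. At a zero of $g$, the $k$th truncation is
$O(r_0^k)$. By \eqref{eq:factor}, this zero lies within $O(r_0^{k/p})$ of
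one of at most $p$ points determined by the truncation. These covers give
the dimension bound.
\end{proof}

\subsection{Depth below a supporting line}
For an address $a$ and a direction $\phi\in\R/2\pi\Z$, define the
\emph{depth}
\[
 D(a,\phi)=\max_{z\in K}\Re\bigl(e^{-i\phi}(z-\pi(a))\bigr).
\]
It lies in $[0,\Delta]$ and is $\Delta$-Lipschitz in $\phi$. For a letter
$j$, let $\ell(j,\phi)$ be the minimum of $D(a,\phi)$ over the addresses
with $a_0=j$. Then
\begin{equation}\label{eq:recursion}
 D(a,\phi)=\ell(a_0,\phi)+|\alpha_{a_0}|\,D(\sigma a,\phi-\arg\alpha_{a_0}).
\end{equation}
The letter $j$ is \emph{optimal} for $\phi$ if $\ell(j,\phi)=0$. Every
direction has an optimal letter. We call $\pi(a)$ a \emph{hull point} if
$D(a,\phi)=0$ for some $\phi$. By \eqref{eq:recursion}, this equality
holds exactly when each $a_k$ is optimal for $\phi-\arg\alpha_{a|k}$.

We say that $z\in K$ is \emph{exposed}, with normal $\psi$ and radius
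$R>0$, if it is a nearest point of $K$ to $z+Re^{i\psi}$. Hull points are
exposed. Conversely, exposed points approach the hull under magnification.

\begin{lemma}[Depth at an exposed point]\label{lem:exposed}
If $\pi(a)$ is exposed with normal $\psi$ and radius $R$, then
\[
 D(\sigma^ka,\psi-\arg\alpha_{a|k})\le\frac{\Delta^2|\alpha_{a|k}|}{2R}
 \qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
For $z\in K_{a|k}$, the inequality $|z-\pi(a)-Re^{i\psi}|\ge R$ gives
\[
 \Re\bigl(e^{-i\psi}(z-\pi(a))\bigr)\le\frac{|z-\pi(a)|^2}{2R}
 \le\frac{\Delta^2|\alpha_{a|k}|^2}{2R}.
\]
Divide by $|\alpha_{a|k}|$.
\end{proof}

A system with distinct digits is \emph{tame} if every hull point has only
one address, and a dense set of points of $\C\setminus K$ have a nearest
point in $K$ with only one address. Both conditions hold if every exposed
point has only one address.

\section{Density of tame systems}\label{sec:tame}

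\begin{proposition}[Tame parameters]\label{prop:tame}\leavevmode
\begin{enumerate}
\item In a homogeneous family, every exposed point has only one address
for all $\lambda$ with $\arg\lambda\notin\pi\Q$, apart from a set of
Hausdorff dimension zero.
\item In the family $E(c,n)$, let $\arg c\in\pi\Q$, and let $q\ge1$ be
least with $c^q\in\R$. If $|c|^q>n$ and $c$ is transcendental, then the
system is tame.
\item Tame systems are dense in $\mathcal S_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Irrational arguments.}
Put $\theta=\arg\lambda$, and let $a\ne b$ be addresses of an exposed
point with normal $\psi$. By Lemma~\ref{lem:exposed} and
\eqref{eq:recursion}, both $\ell(a_k,\psi-k\theta)$ and
$\ell(b_k,\psi-k\theta)$ tend to zero. The first-level pieces are
translates of one another, so
\[
 \Re\bigl(e^{-i(\psi-k\theta)}(t_{a_k}-t_{b_k})\bigr)\longrightarrow0.
\]
Since $k\theta$ is equidistributed modulo $2\pi$, the set
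$\{k:a_k\ne b_k\}$ has density zero. Thus $\lambda$ is a zero of a member
of $\G$ with coefficients in the finite set $\{t_i-t_j\}$ and with support
of density zero. Given $\varepsilon'>0$, each such series has, for some
$N$ and all $k$, at most $N+\varepsilon'k$ nonzero coefficients among the
first $k$. For every $\varepsilon>0$, these series therefore lie in
countably many families with $O(e^{\varepsilon k})$ truncations.
Lemma~\ref{lem:factor} proves~(1).

\smallskip
\emph{Rational rays.}
Here the digits are real, and $\theta=-\arg c$. A direction $\phi$ has
exactly one optimal letter unless $\cos\phi=0$. For a given $\psi$, the
indices $k$ with $\cos(\psi-k\theta)=0$ form at most one residue class
modulo $q$. Two addresses of a hull point can differ only in this class.
They would give a nontrivial relation $\sum_je_jc^{-qj}=0$ with integers
$|e_j|\le n-1$, which is impossible because $|c|^q>n$.

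Now consider an exposed point with normal $\psi$. The directions
$\psi-k\theta$ take finitely many values. By Lemma~\ref{lem:exposed}, all
but finitely many letters of any address of the point are therefore
optimal. If $\cos(\psi-k\theta)$ never vanishes, two such addresses
eventually agree, and then they are equal because $c$ is transcendental.
Only finitely many other normals $\psi$ remain. The exposed points with
one of these normals lie in countably many similar copies of $E(c^q,n)$,
a set of zero length. The rays from these points in the direction $\psi$
cover a set of zero area. So almost every point of $\C\setminus K$ has a
nearest point with only one address. This proves~(2).

\smallskip
\emph{The full space.}
In a given open subset of $\mathcal S_n$, choose a system with distinct
digits for which no nonempty word has a positive real multiplier. Fix
$r_0\in(\max|\alpha_i|,1)$, take $p$ from Lemma~\ref{lem:factor}, and choose
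$L$ so large that
\begin{equation}\label{eq:L}
 \varepsilon:=\frac{2n^2\log n}{L}<\frac{\log(1/r_0)}p.
\end{equation}
Perturb the arguments of the $\alpha_i$ slightly so that they lie in
$(2\pi/q)\Z$ for some $q$, while still no nonempty word of length less than
$L$ has a positive multiplier. Regard the new system as the member
$\lambda=\max|\alpha_i|$ of a pencil. It suffices to show that almost
every real $\lambda\in(0,r_0)$ is tame.

Suppose that two letters $j\ne j'$ are both optimal for $\phi$. Select
one optimal letter for each direction in the finite coset
$\phi+(2\pi/q)\Z$. This extends $j$ and $j'$ to eventually periodic
addresses of depth zero in the direction $\phi$. Their difference $g$
satisfies $g(0)=t_j-t_{j'}$ and $g(\lambda)\in ie^{i\phi}\R$. If the same
two letters are also optimal for $\phi+\beta$, with $\beta\in(2\pi/q)\Z$,
we obtain a second difference $\tilde g$, and
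\[
 \Im\bigl(e^{i\beta}g(\lambda)\overline{\tilde g(\lambda)}\bigr)=0.
\]
The left side is real analytic on $(-1,1)$ and equals
$|t_j-t_{j'}|^2\sin\beta$ at $0$. There are only countably many such
functions. Outside a countable set of $\lambda$ we must therefore have
$\beta\in\pi\Z$. Each coset then contains at most $n^2$ directions with
more than one optimal letter.

Call a \emph{rule} an assignment of a nonempty set of letters to each of
the $q$ states in $(2\pi/q)\Z/2\pi\Z$, such that all but at most $n^2$ of
the sets are singletons. A rule generates sequences as follows: choose a
letter $j$ assigned to the current state, subtract $\arg\mu_j$ from the
state, and repeat. A state cannot recur in fewer than $L$ steps. So a
rule and an initial state generate at most $n^{n^2(k/L+1)}$ words of
length $k$. There are finitely many rules, and they do not depend on
$\lambda$.

As in the preceding case, all but finitely many letters in an address of
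an exposed point are optimal. Outside the countable set, such an address
is thus a finite word followed by a sequence generated by a rule. The
reduced differences of addresses of this form lie in countably many
families with $O(e^{\varepsilon k})$ truncations. By
Lemma~\ref{lem:factor} and \eqref{eq:L}, their zeros in $(0,r_0)$ have
dimension less than one. This proves~(3).
\end{proof}

\section{Spiral points on the boundary}\label{sec:spirals}

In this section and the next, fix a pencil and a tame parameter
$\lambda_0$. There are $\delta,\eta>0$ such that, for every system of
$\mathcal S_n$ sufficiently close to this one,
\begin{equation}\label{eq:isolation}
 D(a,\phi)\le\eta,\quad b_0\ne a_0
 \qquad\Longrightarrow\qquad|\pi(a)-\pi(b)|\ge\delta.
\end{equation}
Otherwise compactness would give a hull point with two addresses at
$\lambda_0$. Note that \eqref{eq:isolation} forces $\delta\le\Delta$.

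Choose a closed disk $U\subset\D^*$ centered at $\lambda_0$ on which
\eqref{eq:isolation} holds. Let $\chi>0$ be a lower bound for the
$|\alpha_i|$ on $U$, and decrease $\eta$ so that $\eta\le\delta\chi/4$.
Next choose $0<\omega\le1/2$ with $\Delta\omega/(1-|\lambda_0|)\le\eta/4$
at $\lambda_0$. Finally, shrink $U$ so that, for $\lambda\in U$, we have
$|\arg(\lambda/\lambda_0)|\le\omega/2$ and every depth differs from its
value at $\lambda_0$ by at most $\eta/4$.

\begin{lemma}[Escape curves]\label{lem:escape}
Let $\lambda\in U$, let $x$ be an address, and let $(\vartheta_j)_{j\ge k}$
be real numbers with
\[
 |\vartheta_{j+1}-\vartheta_j|\le1,\qquad
 D(\sigma^jx,\vartheta_j-\arg\alpha_{x|j})\le\eta\qquad(j\ge k).
\]
Put $s_j=\frac\delta2|\alpha_{x|j}|$, and let $\vartheta(s)$ be the
piecewise linear function with $\vartheta(s_j)=\vartheta_j$. Then no other
address of $\pi(x)$ begins with $x|k$, and the curve
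\begin{equation}\label{eq:escape}
 \pi(x)+se^{i\vartheta(s)},\qquad0<s\le s_k,
\end{equation}
is disjoint from $K_{x|k}$.
\end{lemma}

\begin{proof}
If $b$ first differs from $x$ at an index $j\ge k$, then
\eqref{eq:isolation} gives $|\pi(b)-\pi(x)|\ge2s_j$. This proves the first
assertion. It also shows that if a point $y$ of the curve with
$s_{j+1}\le s\le s_j$ lies in $K_{x|k}$, then it lies in $K_{x|j}$. In that
case the depth bound gives
\[
 \eta|\alpha_{x|j}|\ge\Re\bigl(e^{-i\vartheta_j}(y-\pi(x))\bigr)
 \ge s_{j+1}\cos1>\frac{\delta\chi}4|\alpha_{x|j}|,
\]
contrary to the choice of $\eta$.
\end{proof}

Given a direction $\phi_0$, construct an address $e$ recursively at the
parameter $\lambda_0$: let $e_j$ be optimal for $\phi_j$, and put
\[
 \phi_{j+1}=\phi_j-\arg(\lambda_0\mu_{e_j})+\omega.
\]
By \eqref{eq:recursion}, the depths $D_j=D(\sigma^je,\phi_j)$ at
$\lambda_0$ satisfy $D_j\le|\lambda_0|(D_{j+1}+\Delta\omega)$. They are
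bounded, so they are at most $\eta/4$. Consequently
\begin{equation}\label{eq:spiral-depth}
 D(\sigma^je,\phi_j)\le\eta/2\qquad(j\ge0,\ \lambda\in U).
\end{equation}
A \emph{spiral address of level $m$} is an address $x=we$, where $w$ is any
word of length $m$ and $e$ is constructed in this way. We regard $m$ and
$\phi_0$ as part of its data. For every $\lambda\in U$,
Lemma~\ref{lem:escape} applies to $x$ with $k=m$ and
\[
 \vartheta_{m+j}=\phi_0+\arg\alpha_w
   +j\bigl(\omega+\arg(\lambda/\lambda_0)\bigr).
\]
We call \eqref{eq:escape} the \emph{escape curve} of $x$. Together with its
endpoint $x(\lambda)$, it moves continuously with $\lambda$. Define the
\emph{collision set}
\[
 N(x)=\{\lambda\in U:b(\lambda)=x(\lambda)\text{ for some address }b\ne x\}.
\]

A \emph{crossing} of an annulus $r\le|z-z_0|\le R$ is a path in it from the
outer circle to the inner circle. Its \emph{twist} is the total change of
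$\arg(z-z_0)$ along it. Spiral addresses have the following two
properties.

\begin{enumerate}
\item[(S1)] For every $W>0$ there is $Q(W)>1$, independent of $x$ and of
$\lambda\in U$, with the following property. If $R<s_m$ and $r=R/Q(W)$,
then the escape curve crosses the annulus $r\le|z-x(\lambda)|\le R$ with
twist at least $W$. The piece $K_{x|m}$ avoids this crossing and meets both
components of the complement of the annulus.
\item[(S2)] For $\lambda\in U$, any other address of $x(\lambda)$ differs
from $x$ among the first $m$ letters. Hence $N(x)$ is closed. If
$\lambda\notin N(x)$, then the part of the escape curve near $x(\lambda)$
lies outside $K$.
\end{enumerate}
Indeed, at each level the angle increases by at least $\omega/2$, while
$s_{j+1}\ge\chi s_j$. Also $\diam K_{x|m}\ge2s_m$. This gives (S1). For the
last part of (S2), the other pieces of level $m$ are at positive distance
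from $x(\lambda)$.

We next attach spiral tails to exposed points.

\begin{lemma}[Splicing]\label{lem:splice}
Let $\lambda\in U$, and let $\pi(a)$ be a nearest point of $K$ to
$y=\pi(a)+Re^{i\psi}\notin K$, with $a$ unique. Choose $k\ge1$ with
$\Delta^2|\alpha_{a|k}|\le\eta R$, and let $d>0$ be the distance from
$\pi(a)$ to the other pieces of level $k$. For every $m\ge k$ with
$\Delta|\alpha_{a|m}|\le d/2$, there is a spiral address $x$ of level $m$
with $x|m=a|m$ and $\lambda\notin N(x)$. If $m$ is large, there is also a
path from $y$ to $x(\lambda)$, of diameter at most $2R$, that ends along the
escape curve and meets $K$ only at its endpoint.
\end{lemma}

\begin{proof}
Put $\psi_j=\psi-\arg\alpha_{a|j}$, and let $x=(a|m)e$, where $e$ is
constructed from $\phi_0=\psi_m$. For $k\le j\le m$, the recursion
\eqref{eq:recursion}, Lemma~\ref{lem:exposed}, and
\eqref{eq:spiral-depth} give
\[
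 D(\sigma^jx,\psi_j)\le D(\sigma^ja,\psi_j)+D(e,\psi_m)\le\eta.
\]
Thus Lemma~\ref{lem:escape} applies to $x$ already from level $k$, with
$\vartheta_j=\psi$ for $k\le j\le m$. In particular, no other address of
$\pi(x)$ begins with $a|k$. Since $|\pi(x)-\pi(a)|\le d/2$, the address $x$
is unique.

The curve supplied by Lemma~\ref{lem:escape} is the escape curve prolonged
by a segment in the direction $\psi$. Fix $0<s<\min\{d/2,s_k,R/2\}$. The
part of this curve within distance $s$ of $\pi(x)$ avoids $K$. For large
$m$, its outer end is $\pi(x)+se^{i\psi}$, which lies in the open disk of
radius $R$ about $y$. Join this end to $y$ by a segment. For large $m$ the
resulting path stays within distance $R$ of $\pi(a)$.
\end{proof}

\section{The topological obstruction}\label{sec:locks}

\begin{lemma}[Disjoint crossings]\label{lem:twist}
The twists of two disjoint crossings of an annulus differ by less than
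$2\pi$.
\end{lemma}

\begin{proof}
Lift both paths by the logarithm to a vertical strip. Suppose that the
twists differ by at least $2\pi$. After translating one lift by a multiple
of $2\pi i$, the two lifts either share an endpoint or have opposite
vertical orders on the two sides of the strip. In either case they meet.
\end{proof}

A \emph{lock} for a system is an annulus $r\le|z-z_0|\le R$ together with
\begin{enumerate}
\item[(L1)] two crossings $\beta_1,\beta_2$ whose twists differ by at least
$8\pi$;
\item[(L2)] two pieces $K_{w_1},K_{w_2}$, each meeting both components of
the complement of the annulus, with $K_{w_j}\cap\beta_j=\varnothing$;
\item[(L3)] a point of the disk $|z-z_0|<r$ that does not belong to $K$.
\end{enumerate}
The lock \emph{lies in} a set $V$ if $V$ contains the closed disk
$|z-z_0|\le R$.

\begin{lemma}[Locks enclose holes]\label{lem:lock}
A lock remains a lock for all nearby systems. If $K$ is connected and has
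a lock, then it has a hole contained in the disk $|z-z_0|<R$.
\end{lemma}

\begin{proof}
Conditions (L2) and (L3) are open, because pieces vary continuously in the
Hausdorff metric. If $K$ is connected, each $K_{w_j}$ is path connected, so
it contains a crossing $\gamma_j$. Suppose that the component of
$\C\setminus K$ containing the point in (L3) reaches the outer circle. Then
it contains a crossing $\gamma$. Consecutive paths in the list
$\beta_1,\gamma_1,\gamma,\gamma_2,\beta_2$ are disjoint. Four applications
of Lemma~\ref{lem:twist} contradict (L1).
\end{proof}

The next lemma produces locks where a round disk of parameters touches a
collision set. We state it for sequences so that it also yields the
uniform estimate needed for Theorem~\ref{thm:measure}. Constants implicit
in $\lesssim$ and $\asymp$ are independent of $k$.

\begin{lemma}[First collision]\label{lem:collision}
For $k\ge1$, let $x^k$ be a spiral address of level $m_k$, let
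$b^k\ne x^k$ be an address, and let $B_k\subset U$ be an open disk with
center $\lambda_k$ and radius $\rho_k\to0$. Put
$\varepsilon_k=\sup_{B_k}|b^k(\lambda)-x^k(\lambda)|$. Suppose that
\begin{enumerate}
\item[(a)] $B_k\cap N(x^k)=\varnothing$, and $b^k(\lambda)=x^k(\lambda)$ at
some point of $\partial B_k$;
\item[(b)] there are integers $l_k\ge m_k$ with $l_k\rho_k\to0$ such that,
at the parameter $\lambda_k$,
\[
 |\alpha_{b^k|l_k}|\asymp\varepsilon_k\lesssim|\alpha_{x^k|m_k}|.
\]
\end{enumerate}
Then there is $\kappa>0$ such that, for infinitely many $k$, the disk $B_k$
contains a disk of radius $\kappa\rho_k$ in which every parameter $\lambda$
has a lock with center $x^k(\lambda)$ and outer radius at most
$\varepsilon_k$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_k+\rho_k\zeta$ with $|\zeta|\le1$, and put
$w_k=b^k|l_k$. By (a) and (S2), the common prefix of $b^k$ and $x^k$ is
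shorter than $m_k$. In particular, $w_k$ is not a prefix of $x^k$. Since
$l_k\rho_k\to0$, we have $(\lambda/\lambda_k)^j\to1$ uniformly for
$j\le l_k$.

By \eqref{eq:difference} and \eqref{eq:factor}, the function
$(b^k(\lambda)-x^k(\lambda))/\varepsilon_k$ is therefore $1+o(1)$ times a
polynomial in $\zeta$ of degree at most $p$. Its maximum modulus on
$|\zeta|\le1$ is $1$. Along a subsequence it converges uniformly to a
polynomial $F$. This polynomial has maximum modulus $1$ there and has a
zero on the unit circle, so it is not constant.

Pass to a further subsequence on which $\lambda_k\to\lambda_\infty$,
$\sigma^{l_k}b^k\to a^*$, and $\alpha_{w_k}/\varepsilon_k\to A\ne0$. Then,
uniformly in $\zeta$ and in the address $a$,
\begin{equation}\label{eq:blowup}
 \frac{(w_ka)(\lambda)-x^k(\lambda)}{\varepsilon_k}
 \longrightarrow F(\zeta)+A\bigl(a(\lambda_\infty)-a^*(\lambda_\infty)\bigr).
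\end{equation}
As $a$ varies, the last term ranges over a compact set $Y$ of positive
diameter that contains $0$. So $(K_{w_k}-x^k(\lambda))/\varepsilon_k$
converges to $F(\zeta)+Y$ in the Hausdorff metric, uniformly in $\zeta$.
By (a), the left side of \eqref{eq:blowup} has no zero in $\D$. Hurwitz's
theorem gives
\begin{equation}\label{eq:omitted}
 (-Y)\cap F(\D)=\varnothing.
\end{equation}

Near its zero on the unit circle, $F$ is a power of a conformal map. Hence
$F(\D)$ contains a half-open segment $(0,v]$ for some $v\ne0$. Using (b),
choose $R>0$ so small that
\[
 R<\min\{1,\ |v|/2,\ \tfrac12\diam Y\},\qquad
 R\varepsilon_k<\tfrac\delta2|\alpha_{x^k|m_k}|\quad\text{on }B_k
\]
for all large $k$. Put $r=R/Q(8\pi)$, and choose $\zeta_0\in\D$ with
$F(\zeta_0)\in(0,v]$ and $|F(\zeta_0)|<r$. The set $F(\zeta_0)+Y$ has a
point of modulus less than $r$ and a point of modulus greater than $R$. It
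avoids the segment $[0,-v/2]$: an equality $F(\zeta_0)+y=-sv$ with
$0\le s\le1/2$ would give $-y\in(0,v]$, contrary to \eqref{eq:omitted}.

These three properties pass to $(K_{w_k}-x^k(\lambda))/\varepsilon_k$ for
all large $k$ in the subsequence and all $\zeta$ in a fixed disk about
$\zeta_0$ contained in $\D$. For such a parameter consider the annulus
$r\varepsilon_k\le|z-x^k(\lambda)|\le R\varepsilon_k$. The piece $K_{w_k}$
avoids a radial crossing, of twist $0$. By (S1), the piece $K_{x^k|m_k}$
avoids a crossing of twist at least $8\pi$. Both pieces meet both
complementary components. Finally, (S2) gives (L3), since
$\lambda\notin N(x^k)$.
\end{proof}

\section{Holes for typical parameters}\label{sec:typical}

\subsection{Baire category}

\begin{proposition}[Locks near every boundary point]\label{prop:dense}
Suppose that a member $\lambda_0$ of a pencil is tame and has connected
attractor $K$. If an open disk $V$ meets $\partial K$, then parameters
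arbitrarily close to $\lambda_0$ have a lock lying in $V$.
\end{proposition}

\begin{proof}
The disk $V$ meets the boundary of some component of $\C\setminus K$.
Since $K$ is a nondegenerate continuum, so is that boundary. Hence
$V\cap\partial K$ contains a nondegenerate continuum. If each of its points
had only one address, it would be homeomorphic to a subset of the totally
disconnected space of addresses. So some $z\in V\cap\partial K$ has at
least two addresses.

By tameness, $z$ is a limit of exposed points with only one address.
Lemma~\ref{lem:splice} then gives spiral addresses $x^j$ with
$\lambda_0\notin N(x^j)$ and $x^j(\lambda_0)\to z$. We may assume that $x^j$
converges to an address $a$ of $z$. Let $b\ne a$ be another address of $z$.
The function $a(\lambda)-b(\lambda)$ vanishes at $\lambda_0$, and by
\eqref{eq:difference} it does not vanish identically. By Hurwitz's theorem,
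$x^j(\lambda)-b(\lambda)$ has zeros tending to $\lambda_0$. Thus
$\dist(\lambda_0,N(x^j))\to0$.

Fix $x=x^j$ with $j$ large, and let $\lambda_*$ be a point of $N(x)$ nearest
to $\lambda_0$. Then $x(\lambda_*)\in V$. Choose $b'\ne x$ such that
$b'(\lambda)-x(\lambda)$ vanishes at $\lambda_*$, say to order $\nu$. Put
$\rho_k=|\alpha_{b'|k}|^{1/\nu}$, evaluated at $\lambda_*$. For large $k$,
let $B_k$ be the open disk of radius $\rho_k$ that is internally tangent at
$\lambda_*$ to the circle $|\lambda-\lambda_0|=|\lambda_*-\lambda_0|$. Then
$k\rho_k\to0$ and $\sup_{B_k}|b'-x|\asymp\rho_k^\nu$.
Lemma~\ref{lem:collision} applies with $x^k=x$, $b^k=b'$, and $l_k=k$. It
gives parameters tending to $\lambda_*$ whose locks shrink to
$x(\lambda_*)$, and so eventually lie in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\M\subset\mathcal F$ be the set of systems with connected attractor.
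It is closed, so $\partial\M$ is nowhere dense, and it suffices to work in
the interior of $\M$. Tame systems are dense there by
Proposition~\ref{prop:tame}. Each of them belongs to a pencil contained in
$\mathcal F$.

For an open disk $V$, let $G_V$ be the open set of systems having a lock in
$V$. Let $O_V$ be the set of systems in the interior of $\M$ for which $V$
meets $\partial K$. It is open, because the condition says that $V$ meets
both $K$ and its complement. By Proposition~\ref{prop:dense},
$O_V\setminus G_V$ is nowhere dense. Remove the closures of these sets for
all disks $V$ with rational center and radius. Lemma~\ref{lem:lock} then
gives~(2).

For~(1), let $S^0$ be a tame system in the interior of $\M$, and let $a$ be
the address of one of its hull points. Every shift of $a$ is again the
address of a hull point of $S^0$. So for all systems near $S^0$,
\eqref{eq:isolation} applies to all these shifts. It shows that the open
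disk of radius $\delta|\alpha_{a|k}|$ about $\pi(a)$ meets no piece of level
$k$ other than $K_{a|k}$. Equivalently, if $V_k$ is the open disk of radius
$\delta$ about $\pi(\sigma^ka)$, then
\begin{equation}\label{eq:copies}
 K\cap S_{a|k}(V_k)=S_{a|k}(K\cap V_k).
\end{equation}
Let $z$ be a subsequential limit of the points $\pi(\sigma^ka)$ for $S^0$,
and let $V$ be the open disk of radius $\delta/2$ about $z$. The point $z$
lies on the boundary of the attractor of $S^0$, so
$S^0\in\overline{G_V}$ by Proposition~\ref{prop:dense}. For every system
near $S^0$ we have $V\subset V_k$ for infinitely many $k$. If such a system
belongs to $G_V$, it has a hole $H\subset V$. By \eqref{eq:copies}, the
domains $S_{a|k}(H)$ for these $k$ avoid $K$, and their boundaries lie in
$K$. They are therefore holes, with diameters tending to zero. Thus $S^0$
lies in the closure of an open set of systems with infinitely many holes.
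\end{proof}

\subsection{Lebesgue measure}
To obtain locks on a definite proportion of a disk centered at
$\lambda_0$, the spiral must begin at the scale on which the collision takes
place. We achieve this by starting the spiral as soon as the closest
foreign piece has been left behind, and discarding the letters that precede
the separation from that piece.

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $\lambda_0\in T$ be a parameter at which $K$ is connected and every
exposed point has only one address. Put $\tau=|\lambda_0|$. For an address
$a$, define at the parameter $\lambda_0$
\[
 d_j(a)=\dist\Bigl(\pi(\sigma^ja),\bigcup_{i\ne a_j}K_i\Bigr).
\]
The distance from $\pi(a)$ to the other pieces of level $k$ is
$\min_{j<k}\tau^jd_j(a)$.

\smallskip
\emph{Exposed points near a second piece.}
The hull points cannot all lie in one first-level piece, since they include
two points at distance $\Delta$. Hence there is a letter $i$ such that
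$K_i\setminus P$ and $P\setminus K_i$ both contain hull points, where $P$ is
the union of the other first-level pieces. The equipotential curves of the
unbounded component of $\C\setminus K$ are connected and converge to its
boundary. On each one close enough to $K$, the function
$\dist(y,K_i)-\dist(y,P)$ changes sign, so it has a zero. The nearest points
in $K_i$ to these zeros form a sequence of exposed points $\pi(a)$, with
radii $R\to0$, such that $d_0(a)\le2R$.

\smallskip
\emph{The scale of the spiral.}
For each of these points, let $k\ge1$ be least with
$\Delta^2\tau^k\le\eta R$; thus $\tau^k\asymp R$. Let $j<k$ minimize
$\tau^jd_j(a)$, and call the minimum $d$. Then $0<d\le2R\lesssim\tau^k$. The
least $m\ge k$ with $\Delta\tau^m\le d/2$ therefore satisfies
$\tau^m\asymp d$. Along a subsequence, either $d_j(a)\to0$ or $d_j(a)$ is
bounded away from zero. In the second case
$d\gtrsim\tau^k\gtrsim d_0(a)\ge d$, and we replace $j$ by $0$. In both cases
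\[
 d_j(a)\asymp\tau^{m-j}\longrightarrow0.
\]
Let $x$ be the spiral address of level $m$ given by
Lemma~\ref{lem:splice}. Then $\sigma^jx$ is a spiral address of level $m-j$.
It is unique at $\lambda_0$, and its point lies within $\Delta\tau^{m-j}$ of
$\pi(\sigma^ja)$. After relabeling, we have spiral addresses $x^k$ of levels
$m_k\to\infty$ with
\[
 \lambda_0\notin N(x^k),\qquad d_0(x^k)\lesssim\tau^{m_k}.
\]

\smallskip
\emph{The first collision.}
The last inequality gives differences $g_k\in\G$, between $x^k$ and an
address with another first letter, with
$|g_k(\lambda_0)|\lesssim\tau^{m_k}$. A subsequence converges to a series
vanishing at $\lambda_0$. This zero is simple because $\lambda_0\in T$. By
Rouch\'e's theorem, $g_k$ has a zero within $O(\tau^{m_k})$ of $\lambda_0$.
Hence
\[
 0<\rho_k:=\dist(\lambda_0,N(x^k))\lesssim\tau^{m_k}.
\]
Let $B_k$ be the open disk of radius $\rho_k$ about $\lambda_0$. Choose
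$b^k\ne x^k$ colliding with $x^k$ on $\partial B_k$, and define
$\varepsilon_k$ as in Lemma~\ref{lem:collision}. The derivatives of all
address functions are uniformly bounded on $U$, so
$\varepsilon_k\lesssim\rho_k\lesssim\tau^{m_k}$. In the other direction,
$m_k\rho_k\to0$, and \eqref{eq:difference} and \eqref{eq:factor} give
$\varepsilon_k\gtrsim\tau^{m_k}\rho_k^p\gtrsim\rho_k^{p+1}$. The least
$l_k\ge m_k$ with $\tau^{l_k}\le\varepsilon_k$ thus satisfies
$\tau^{l_k}\asymp\varepsilon_k$ and $l_k=O(\log(1/\rho_k))$. By
Lemma~\ref{lem:collision}, for infinitely many $k$ a fixed proportion of
$B_k$ consists of parameters with a lock of outer radius at most
$\varepsilon_k$.

\smallskip
\emph{Conclusion.}
For $\varepsilon>0$, let $Z_\varepsilon$ be the set of parameters with
connected attractor and no lock of outer radius less than $\varepsilon$. It
is closed in $\D^*$. We have shown that $\lambda_0$ is not a density point of
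$Z_\varepsilon$. By Proposition~\ref{prop:tame}(1), this applies to almost
every point of $Z_\varepsilon\cap T$. The Lebesgue density theorem shows
that $Z_\varepsilon\cap T$ is null. Letting $\varepsilon\to0$ along a
sequence and using Lemma~\ref{lem:lock} proves the first assertion.

For the second, suppose that a series with integer coefficients of modulus
at most $n-1$ and nonzero constant term has a multiple zero
$\lambda\notin\R$ with $|\lambda|^2<4/5$. Then $\bar\lambda$ is also a
multiple zero. Jensen's formula and Parseval's identity on the circle of
radius $\sqrt{4/5}$ give
\[
 (4/5)^4|\lambda|^{-8}\le1+(n-1)^2\sum_{j\ge1}(4/5)^j=1+4(n-1)^2.
\]
So $1/c\in T$ for every non-real $c$ satisfying \eqref{eq:range}.
\end{proof}

\section{Rigidity of simply connected attractors}\label{sec:rigidity}

Fix a homogeneous family and a graph as in Theorem~\ref{thm:rigidity}, with
simply connected attractor at each of its points. Suppose that it contains
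a tame parameter $1/\lambda_0$, and take $U$ from Section~\ref{sec:spirals}.
Let $\Lambda\subset U$ be the image under $c\mapsto1/c$ of a compact subarc
that is a neighborhood of $1/\lambda_0$ in the graph.

If a point does not lie on a given subarc of a graph, then some ray from it
avoids that subarc. The argument seen from the point therefore changes by
less than $2\pi$ along the subarc. Since $\lambda-\zeta=(1-\zeta c)/c$,
formula \eqref{eq:factor} gives the following bound, with $W_0=4\pi p+2C$:
\begin{equation}\label{eq:winding}
 \begin{gathered}
 \text{if $g\in\G$ has no zero on a subarc of $\Lambda$,}\\
 \text{then $\arg g$ changes by at most $W_0$ along it.}
 \end{gathered}
\end{equation}

\begin{lemma}[No collisions]\label{lem:nocollision}
If a spiral address $x$ is unique at one point of $\Lambda$, then it is
unique at every point of $\Lambda$.
\end{lemma}

\begin{proof}
Suppose not. Since $N(x)$ is closed, there is a half-open subarc
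$J\subset\Lambda\setminus N(x)$ running from a point $\lambda'\in J$ to a
point $\lambda_*\in N(x)$. Let $b\ne x$ be an address of $x(\lambda_*)$, and
let $w$ be the shortest prefix of $b$ that is not a prefix of $x$.

For $\lambda\in J$, the piece $K_w$ is a continuum with connected
complement, and it omits $x(\lambda)$. Hence some arc from $0$ to infinity
avoids $K_w-x(\lambda)$, and $\arg(z-x(\lambda))$ has a continuous branch on
$K_w$. For addresses $a,a'$ beginning with $w$, let $\Theta_\lambda(a,a')$ be
the difference between the values of this branch at $a(\lambda)$ and
$a'(\lambda)$. The same arc serves for nearby parameters, so
$\Theta_\lambda(a,a')$ is continuous on $J$. It is a branch of
\[
 \arg\frac{a(\lambda)-x(\lambda)}{a'(\lambda)-x(\lambda)},
\]
and this quotient is a quotient of two members of $\G$ without zeros on $J$.
By \eqref{eq:winding}, $|\Theta_\lambda|\le W$ on $J$, where
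$W=\max|\Theta_{\lambda'}|+2W_0$. So the argument about $x(\lambda)$ changes
by at most $W$ along any path in $K_w$.

Let $m$ be the level of $x$. Choose $R$ smaller than $s_m$ and
$\frac12\diam K_w$ throughout $U$, and put $r=R/Q(W+6\pi)$. Take
$\lambda\in J$ so close to $\lambda_*$ that $|b(\lambda)-x(\lambda)|<r$. The
annulus $r\le|z-x(\lambda)|\le R$ then has four crossings: one on the escape
curve, one in $K_{x|m}$, one in $\C\setminus K$, and one in $K_w$. The third
exists by (S2), since $\C\setminus K$ is connected. Consecutive crossings in
this list are disjoint. The first has twist at least $W+6\pi$, and the last
has twist at most $W$. This contradicts Lemma~\ref{lem:twist}.
\end{proof}

Let $\mathcal X$ be the set of spiral addresses that are unique along
$\Lambda$. For $\lambda\in\Lambda$, let $\Phi_\lambda$ be a conformal map from
$\{|\zeta|>1\}$ onto $\C\setminus K$ that fixes infinity. Since $K$ is
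locally connected, $\Phi_\lambda$ extends continuously to the unit circle
and maps it onto $\partial K$. The extension is not constant on any
arc~\cite[Chapter~2]{Pommerenke}. It follows that if connected subsets of
$\C\setminus K$ approach $K$ and have diameters tending to zero, then the
diameters of their preimages also tend to zero. Otherwise the preimages
would accumulate on an arc where $\Phi_\lambda$ is constant.

In particular, for $x\in\mathcal X$ the preimage of the end of the escape
curve converges to a point $\xi_\lambda(x)$ of the unit circle, and
$\Phi_\lambda(\xi_\lambda(x))=x(\lambda)$. Distinct addresses in $\mathcal X$
give distinct points.

\begin{lemma}[Cyclic order]\label{lem:order}
For three distinct addresses in $\mathcal X$, the cyclic order of their
images under $\xi_\lambda$ does not depend on $\lambda\in\Lambda$. If
$\lambda\in\Lambda$ is tame, then $\xi_\lambda(\mathcal X)$ is dense in the
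unit circle.
\end{lemma}

\begin{proof}
Fix $\lambda$, and take short ends of the three escape curves. Their
preimages lie in three disjoint sectors. Prolong the preimages radially
until their images first reach a fixed large circle around $K$. This gives
three disjoint compact paths, each meeting $K$ only at its initial point.
Their endpoints on the large circle have the same cyclic order as the three
points $\xi_\lambda(x)$. For a nearby parameter, replace each short end by
the corresponding end of the new escape curve, and connect it to the rest of
the path by a short segment. The new paths are uniformly close to the old
ones, so they are still disjoint. By Lemma~\ref{lem:escape} and (S2), they
still meet $K$ only at their initial points, provided that the ends were
taken short enough. The cyclic order is thus locally constant on $\Lambda$,
hence constant.

Now let $\lambda$ be tame and $|\xi|=1$. Choose points $y_k\notin K$ with
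$\Phi_\lambda^{-1}(y_k)\to\xi$, each having a nearest point in $K$ with only
one address. Lemmas~\ref{lem:splice} and~\ref{lem:nocollision} give
$x^k\in\mathcal X$ and paths in $\C\setminus K$ that start at $y_k$ and end
along the escape curve of $x^k$. Their diameters are at most
$2\dist(y_k,K)$, which tends to zero. Hence $\xi_\lambda(x^k)\to\xi$.
\end{proof}

\begin{proposition}[Tame parameters are isolated]\label{prop:isolated}
No point of $\Lambda\setminus\{\lambda_0\}$ sufficiently close to
$\lambda_0$ is tame.
\end{proposition}

\begin{proof}
Divide $\mathcal X$ into classes according to the first letter. The closures
of their images under $\xi_{\lambda_0}$ cover the circle, by
Lemma~\ref{lem:order}. At least two classes are nonempty, since $\partial K$
lies in no first-level piece. As the circle is connected, two of the
closures share a point $\xi$. Hence there are $x^k,y^k\in\mathcal X$ with
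\[
 \xi_{\lambda_0}(x^k)\to\xi,\qquad\xi_{\lambda_0}(y^k)\to\xi,\qquad
 x^k\to a,\qquad y^k\to b,\qquad a_0\ne b_0.
\]
Then $a(\lambda_0)=b(\lambda_0)=\Phi_{\lambda_0}(\xi)$. This point has two
addresses, so $a,b\notin\mathcal X$ and
$\xi\notin\xi_{\lambda_0}(\mathcal X)$.

The zeros of $a(\lambda)-b(\lambda)$ are isolated. It therefore suffices to
exclude a tame $\lambda_1\in\Lambda$ with $a(\lambda_1)\ne b(\lambda_1)$.
Suppose that there is one. Along a subsequence, $\xi_{\lambda_1}(x^k)$ and
$\xi_{\lambda_1}(y^k)$ converge. Their limits are distinct, because
$\Phi_{\lambda_1}$ maps them to $a(\lambda_1)$ and $b(\lambda_1)$. By
density, choose $u,v\in\mathcal X$ whose images under $\xi_{\lambda_1}$ lie
in the two different open arcs between these limits. Since
$\Phi_{\lambda_1}$ is not constant on arcs, we may take the addresses $u$
and $v$ to be distinct.

For large $k$, the addresses $x^k,y^k,u,v$ are distinct, and at $\lambda_1$
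the images of the first two separate the images of the last two. By
Lemma~\ref{lem:order}, the same holds at $\lambda_0$. There the first two
images tend to $\xi$, whereas the last two are fixed points different from
$\xi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Proposition~\ref{prop:isolated}, the tame parameters on $\Gamma$ form a
discrete set, so there are at most countably many. Suppose that $\arg c$ is
not constant on $\Gamma$, or is a constant outside $\pi\Q$. Projecting by
the argument in the first case and by the modulus in the second, we see
that $\{c\in\Gamma:\arg c\notin\pi\Q\}$ has Hausdorff dimension at least
one. It then contains uncountably many tame parameters by
Proposition~\ref{prop:tame}(1), which is impossible. Hence $\Gamma$ is a
radial segment with argument in $\pi\Q$.

For the family $E(c,n)$, let $q$ be least with $c^q\in\R$ on $\Gamma$. If
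$|c|^q>n$ somewhere on $\Gamma$, then Proposition~\ref{prop:tame}(2) again
gives uncountably many tame parameters. So $|c|^q\le n$ throughout, and
\eqref{eq:polygon} shows that the attractors are convex.
\end{proof}

\section{Further questions}

We have not proved Theorem~\ref{thm:measure} outside the set $T$. The
hypothesis on simple zeros is used only to place the first collision within
$O(\tau^{m_k})$ of $\lambda_0$. It is natural to expect that almost every
connected attractor has infinitely many holes, both in each homogeneous
family and in $\mathcal S_n$.

Theorem~\ref{thm:rigidity} uses the graph hypothesis only through the
winding bound \eqref{eq:winding}. We do not know whether an arc of
parameters that itself spirals at a dense set of points can consist of
simply connected attractors.

This last question is related to the holes of the loci themselves, of which
there are infinitely many~\cite{CKW,EspHoles}. Calegari, Koch, and Walker
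conjectured that holes of $\M_2$ accumulate at every non-real boundary point
with $|c|>1$. At landmark parameters, $\M_2$ is asymptotically similar to
$E(c,3)$~\cite{CKW,Solomyak}, so Theorem~\ref{thm:main}(2) can be viewed as
the counterpart of their conjecture in the dynamical plane. It does not
settle the conjecture, because the relevant parameters lie on the nowhere
dense set $\partial\M_2$.

\begin{thebibliography}{99}

\bibitem{ALT} S.~Akiyama, B.~Loridant, and J.~Thuswaldner,
\emph{Topology of planar self-affine tiles with collinear digit set},
J. Fractal Geom. \textbf{8} (2021), 53--93.

\bibitem{Bandt} C.~Bandt,
\emph{On the Mandelbrot set for pairs of linear maps},
Nonlinearity \textbf{15} (2002), 1127--1147.

\bibitem{BarnsleyHarrington} M.~F. Barnsley and A.~N. Harrington,
\emph{A Mandelbrot set for pairs of linear maps},
Physica D \textbf{15} (1985), 421--432.

\bibitem{BBBP} F.~Beaucoup, P.~Borwein, D.~W. Boyd, and C.~Pinner,
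\emph{Multiple roots of $[-1,1]$ power series},
J. London Math. Soc. (2) \textbf{57} (1998), 135--147.

\bibitem{Bousch} T.~Bousch,
\emph{Sur quelques probl\`emes de dynamique holomorphe},
Ph.D. thesis, Universit\'e Paris-Sud, 1992.

\bibitem{CKW} D.~Calegari, S.~Koch, and A.~Walker,
\emph{Roots, Schottky semigroups, and a proof of Bandt's conjecture},
Ergodic Theory Dynam. Systems \textbf{37} (2017), 2487--2555.

\bibitem{CWExtreme} D.~Calegari and A.~Walker,
\emph{Extreme points in limit sets},
Proc. Amer. Math. Soc. \textbf{147} (2019), 3829--3837.

\bibitem{CWLaminations} D.~Calegari and A.~Walker,
\emph{Laminations and external angles for similarity pairs},
arXiv:2608.12774.

\bibitem{DST} D.~Drozdov, M.~Samuel, and A.~Tetenov,
\emph{On $\delta$-deformations of polygonal dendrites},
arXiv:1812.00439.

\bibitem{EspDendrites} B.~Espigul\'e,
\emph{Contact multiplicity and a sharp six-map bound for collinear
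self-similar dendrites}, arXiv:2611.01291.

\bibitem{EspHoles} B.~Espigul\'e,
\emph{Infinitely many holes in connectedness loci for collinear affine
iterated function systems}, arXiv:2606.01467.

\bibitem{EspRegular} B.~Espigul\'e,
\emph{Regular closedness off the real axis for root closures of
bounded-height integer polynomials}, arXiv:2610.38971.

\bibitem{HareSidorov} K.~G. Hare and N.~Sidorov,
\emph{Two-dimensional self-affine sets with interior points, and the set of
uniqueness}, Nonlinearity \textbf{29} (2016), 1--26.

\bibitem{Hata} M.~Hata,
\emph{On the structure of self-similar sets},
Japan J. Appl. Math. \textbf{2} (1985), 381--414.

\bibitem{Hutchinson} J.~E. Hutchinson,
\emph{Fractals and self-similarity},
Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{Kewarth} J.~Kewarth,
\emph{Boundary and interior of root sets of power series},
arXiv:2610.36279.

\bibitem{LeungLau} K.-S. Leung and K.-S. Lau,
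\emph{Disklikeness of planar self-affine tiles},
Trans. Amer. Math. Soc. \textbf{359} (2007), 3337--3355.

\bibitem{Pommerenke} Ch.~Pommerenke,
\emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem{Solomyak} B.~Solomyak,
\emph{On the `Mandelbrot set' for pairs of linear maps: asymptotic
self-similarity}, Nonlinearity \textbf{18} (2005), 1927--1943.

\bibitem{SolomyakXu} B.~Solomyak and H.~Xu,
\emph{On the `Mandelbrot set' for a pair of linear maps and complex
Bernoulli convolutions}, Nonlinearity \textbf{16} (2003), 1733--1749.

\bibitem{StrichartzWang} R.~S. Strichartz and Y.~Wang,
\emph{Geometry of self-affine tiles I},
Indiana Univ. Math. J. \textbf{48} (1999), 1--23.

\end{thebibliography}
\end{document}
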